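# Exact convergence rates for Grünwald approximations of one-sided Lévy operators with boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baeumer, Kovács and Toniazzi approximate twelve backward and forward semigroups of a one-sided Lévy process on an interval by interpolated Grünwald schemes. They prove strong convergence for recurrent pure-jump processes of unbounded variation. In four cases they need a regularity hypothesis (H1), and they ask whether it can be dropped. We show that their theorem holds without it, and we also allow a Gaussian part and transient processes. For each of the six pairs of boundary conditions we determine the exact order of the resolvent error in operator norm, and we deduce error bounds for the semigroups. The main tool is a universal $L^1$ estimate for the derivative of the scale function.

## 1. Setting and results

Functions on $[0,\infty)$ are extended by zero to the left. We write $*$ for convolution and $\hat F$ for the Laplace transform, and we set $\Delta_sF=F-F(\cdot-s)$ and $\chi_s=s^{-1}1_{(0,s)}$.

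### 1.1 The operators

Let
$$\psi(\xi)=d\xi+b\xi^2+\int_{(0,\infty)}\big(e^{-\xi r}-1+\xi(r\wedge1)\big)\,\phi(dr),\qquad b\ge0,$$
be the Laplace exponent of a spectrally positive Lévy process. **Throughout, the process has unbounded variation:** $b>0$ or $\int_0^1r\,\phi(dr)=\infty$.

Put $\bar\phi(x)=\phi((x,\infty))$ and $\Phi(x)=d+\int_x^1\bar\phi$. Then $\psi=\xi^2(b+\hat\Phi)$ and $\Phi(\infty)=\psi'(0+)$. Hypothesis (H0) of [1] is the special case $b=0$, $\psi'(0+)=0$.

The scale function $W$ is defined by $\hat W=1/\psi$. We use the following standard facts [5, Sections 2–3]:

- $W$ is continuous and strictly increasing, $W(0)=0$, and $W\in C^1(0,\infty)$.
- $W'/W$ is non-increasing, being the tail of the excursion height measure.

Write $u=W'$.

We work on $[0,\ell]$ in a reflected coordinate: for $\ell=2$, our point $y$ is the point $1-y$ of $[-1,1]$ in [1]. Put
$$\partial f=bf'+\Phi*f',\qquad \mathcal Af=(\partial f)',$$
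for absolutely continuous $f$ such that $\partial f$ is Lipschitz. Since $bu+\Phi*u=1$, these are exactly the functions
$$f=f(0)+\partial f(0)\,W+W*k,\qquad k=\mathcal Af\in L^\infty(0,\ell).$$
The domain $D(\mathcal A)$ consists of those that satisfy a pair LR of boundary conditions:

- at $0$, either $f(0)=0$ (R = D) or $\partial f(0)=0$ (R = N);
- at $\ell$, either $f(\ell)=0$ (L = D), $\partial f(\ell)=0$ (L = N), or $f'(\ell)=0$ (L = N\*).

**When L = N we also assume that $\psi'(0+)\ge0$ or $\Phi(\ell)>0$.** This is automatic under (H0). Let $\Omega$ be $[0,\ell]$ with its Dirichlet endpoints removed.

### 1.2 The scheme

This is the scheme of [1, Section 3.3], with the states in reverse order. Let $h=\ell/(n+1)$ and $I_j=(jh,(j+1)h)$. Define
$$\psi\Big(\frac{1-z}h\Big)=\sum_{j\ge0}g_jz^j,\qquad s_j=\sum_{i\le j}g_i,\qquad t_j=\sum_{i\le j}s_i,\qquad \gamma=-\frac{g_1}{g_0}.$$
For $\lambda\in[0,1]$ and $\mu=1-\lambda$, the boundary weights are as follows.

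| Condition | Weights |
|---|---|
| L = D | $l_i=g_i$, $D^l=\lambda\gamma/(\lambda\gamma+\mu)$, $N^l=1$ |
| L = N | $l_0=0$, $l_i=-s_{i-1}$, $D^l=1$, $N^l=\lambda$ |
| L = N\* | $l_0=0$, $l_1=s_1$, $l_i=g_i$ for $i\ge2$, $D^l=1$, $N^l=\lambda$ |
| R = D | $r_i=g_i$, $l_*=l_n$, $D^r=\mu\gamma/(\mu\gamma+\lambda)$, $N^r=1$ |
| R = N | $r_i=-s_{i-1}$, $l_*=-\sum_{i=0}^{n-1}l_i$, $D^r=1$, $N^r=\mu$ |

The matrix $G=G^\lambda$ acts on $(v_0,\dots,v_n)$ by
$$\begin{aligned}
(Gv)_0&=r_1v_0+D^rg_0v_1,\\
(Gv)_i&=N^rr_{i+1}v_0+(\lambda r_i+\mu g_i)v_1+\sum_{j=2}^{i+1}g_{i+1-j}v_j\qquad(1\le i\le n-2),\\
(Gv)_{n-1}&=N^rl_*v_0+(\lambda r_{n-1}+\mu l_{n-1})v_1+\sum_{j=2}^{n-1}(\lambda g_{n-j}+\mu l_{n-j})v_j+N^lg_0v_n,\\
(Gv)_n&=D^l\Big[l_*v_1+\sum_{j=2}^{n-1}l_{n+1-j}v_j\Big]+l_1v_n.
\end{aligned}$$
The backward scheme on $L^\infty(0,\ell)$ is
$$(G_h^-f)((i+\mu)h)=\sum_jG^\lambda_{ij}\,f((j+\mu)h).$$
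The forward scheme $G_h^+$ on $L^1(0,\ell)$ is defined in the same way with the transposed matrices. Let $\Pi$ denote averaging over each cell $I_j$.

The *Post–Widder coefficients* of a function $F$ are
$$F_j=\int_0^\infty F(x)\frac{(x/h)^je^{-x/h}}{j!\,h}\,dx=\mathbb E\,F(h\Gamma_{j+1}),\qquad F_{-1}=0,$$
where $\Gamma_m$ is a sum of $m$ independent standard exponential variables. Let $\mathcal P_hF$ be the step function equal to $F_j$ on $I_j$. The symbols $W_j$, $u_j$, $\Phi_j$ always denote these coefficients.

### 1.3 Previous results

The best result we know for these schemes is Theorem 5.1 of Baeumer, Kovács and Toniazzi [1], which extends the stable case treated in [2]. It gives strong convergence of the semigroups, without a rate:

- under (H0) in eight cases;
- under a further hypothesis (H1), which forces $W\in C^2(0,\infty)$, for backward DD, N\*D, N\*N and for forward N\*D.

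Dropping (H1) is stated as an open problem in [1, Section 1.2]. Generation of the twelve limit semigroups is known under (H0) [1, Corollary 5.2]. The orders in [1, Table 8] measure the consistency error of special test functions, not the error of the resolvents or semigroups.

For the stable Dirichlet problem, Baeumer, Kovács and Parry [3] found that the order of the Grünwald scheme drops to $\alpha-1$, and they designed a different scheme of order $\alpha$. Mijatović, Vidmar and Jacka [4] obtained rates for the scale functions of a different chain, under power-type assumptions when the jumps have unbounded variation.

### 1.4 New results

Define
$$\varepsilon_h=\begin{cases}h&\text{for DN and NN},\\ W(h)&\text{for DD, ND and N}^*\text{N},\\ W(h)+|u_n-u(\ell)|&\text{for N}^*\text{D}.\end{cases}$$
Section 3 shows that $W(h)\asymp1/(h\psi(1/h))$ and $|u_n-u(\ell)|\le CW(\sqrt h)^2$. Hence $\varepsilon_h\to0$ in every case.

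**Theorem 1.** *For each of the six pairs LR there are constants $c,C>0$, depending only on $\psi$ and $\ell$, such that the following hold for all small $h$.*

*(a) The part $A^-$ of $\mathcal A$ in $C_0(\Omega)$ generates a positive strongly continuous contraction semigroup. Moreover, $\mathcal A$ is the adjoint of the generator $A^+$ of such a semigroup on $L^1(0,\ell)$. Under (H0) these are the twelve generators of [1].*

*(b) Let $R^-=(1-\mathcal A)^{-1}$ and $R^+=(1-A^+)^{-1}$. With operator norms on $L^\infty$ and $L^1$ respectively,*
$$c\,\varepsilon_h\le\mathcal E_h:=\max_\pm\big\|(1-G_h^\pm)^{-1}\Pi-R^\pm\big\|\le C\varepsilon_h .$$

*(c) For $m\in\{1,2\}$, $f\in D((A^\pm)^m)$ and $t\ge0$,*
$$\|e^{tG_h^\pm}f-e^{tA^\pm}f\|\le C(1+t)\,\varepsilon_h^{m/2}\,\|(1-A^\pm)^mf\|.$$
*For every $f$ in $C_0(\Omega)$, respectively $L^1(0,\ell)$, the left side tends to zero locally uniformly in $t$.*

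In particular, [1, Theorem 5.1] holds without (H1). If $W(x)\asymp x^{\alpha-1}$ near $0$, the exact order is $h$ for DN and NN and $h^{\alpha-1}$ for the other four pairs, however irregular $\phi$ is.

The proof rests on the following estimate.

**Theorem 2.** *Suppose $\psi'(0+)\ge0$. There is an absolute constant $C$ such that, for all $s,h>0$ and with norms in $L^1(0,\infty)$:*

*(a) $\|\Delta_su\|_1+\|\Delta_s\mathcal P_hu\|_1\le CW(s)$;*

*(b) $\|\mathcal P_hu-u\|_1\le CW(h)$.*

## 2. Proof of Theorem 2

### 2.1 The Post–Widder operator

Put $\xi_h=(1-e^{-h\xi})/h$. The following properties are elementary.

**(P1)** We have $\sum_jhF_jz^j=\hat F((1-z)/h)$. Hence $\widehat{\mathcal P_hF}(\xi)=\hat F(\xi_h)\,\xi_h/\xi$.

**(P2)** $\mathcal P_h$ is a contraction on $L^1$. If $F$ is absolutely continuous and $F(0)=0$, then $F_j-F_{j-1}=h(F')_j$. So $\mathcal P_hF$ has total variation at most $\|F'\|_1$.

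**(P3)** By the Chernoff bound, the kernel defining $F_j$ is at most $h^{-1}\exp(-(\sqrt x-\sqrt{jh})^2/h)$. So if $F$ is Laplace transformable and vanishes near a compact set, then $\mathcal P_hF=O(e^{-c/h})$ near that set.

**Lemma 3.** *For $r>0$, define $H_r$ by $H_r(0)=0$ and $H_r'=\mathcal P_h(\cdot\wedge r)-(\cdot\wedge r)$. Then*
$$\xi^2\hat H_r(\xi)=\int_0^r(e^{-y\xi_h}-e^{-y\xi})\,dy,\qquad \|H_r\|_1=\frac{hr^2}4,\qquad\|H_r'\|_1\le hr .$$

*Proof.* The first formula follows from (P1).

Let $Z_y$ be $h$ times a Poisson variable of mean $y/h$, and set $K_y(x)=\mathbb E(x-Z_y)_+-(x-y)_+$. Jensen's inequality gives $K_y\ge0$. Also $\int K_y=\frac12\operatorname{Var}Z_y=hy/2$ and $\xi^2\hat K_y=e^{-y\xi_h}-e^{-y\xi}$. Hence $H_r=\int_0^rK_y\,dy$, which gives the second formula.

Let $x^+$ be the right endpoint of the cell containing $x$. By (P2), $\mathcal P_h(\cdot\wedge r)(x)=\mathbb E(Z_r\wedge x^+)$. Therefore
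$$H_r'(x)=(x^+-x)\,\mathbb P(Z_r>x)-K_r(x).$$
This is a difference of two non-negative functions, each with integral $hr/2$. ∎

### 2.2 Elementary bounds

In the rest of Section 2, $\psi'(0+)\ge0$ and all constants are absolute. Then
$$\Phi(x)=\Phi(\infty)+\int(r-x)_+\,\phi(dr)\ge0.$$
Put $\sigma=b+\hat\Phi$, $\kappa=\xi\sigma=1/\hat u$, and $V(x)=b+\int_0^x\Phi$. The function $V$ is positive, non-decreasing and concave. Splitting the integral at $y$ gives
$$\int_0^\infty\frac{\Phi(t)}{V(t\vee y)^2}\,dt\le\frac2{V(y)}.\tag{1}$$

Laplace transforms give $(u*V)(x)=x$. Using this at $x$ and at $2x$, we obtain
$$x\le W(x)V(x)\le2x,\qquad\text{and hence}\qquad W(y)\le2\frac yxW(x)\quad(y\ge x).\tag{2}$$

Since $\nu=u/W$ is non-increasing, $\nu(x)\le\frac2x\log\frac{W(x)}{W(x/2)}\le3/x$. So $u=\nu W$ is locally of bounded variation on $(0,\infty)$, and $du\le\nu u\,dx\le3u\,dx/x$. It follows that $|du|\le6u\,dx/x-du$. Therefore
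$$xu(x)\le3W(x),\qquad\int_s^\infty|du|\le u(s)+6\int_s^\infty\frac{u(x)}x\,dx,\qquad\int_0^Xx\,|du|\le7W(X).\tag{3}$$

### 2.3 Proof of part (a)

Fix $y>0$. Let $e_y(x)=y^{-1}e^{-x/y}$ and $w=u-u*e_y$. We shall prove
$$\|w\|_1\le CW(y).\tag{4}$$
This suffices. Indeed, $u=w+u*e_y$ and $(u*e_y)'=w/y$. Together with (P2), this bounds both $\|\Delta_yu\|_1$ and $\|\Delta_y\mathcal P_hu\|_1$ by $3\|w\|_1$.

**Step 1: a killed potential.** For $q>0$, let $F$ be $q$ times the scale function of $\psi(\xi)+q\xi$, and let $p=F'$. Then $\hat p=q/(\kappa+q)$ and $\|p\|_1\le1$. Applying (2) to both exponents gives $F\le2qW$.

Apply (3) to the new exponent and split the resulting integral at $24s$:
$$\|\Delta_sp\|_1\le2F(2s)+s\int_s^\infty|dp|\le11F(24s)+\tfrac14\le CqW(s)+\tfrac14 .$$
By (2), $\int W(s)e_y(s)\,ds\le4W(y)$. So we can fix $q=c/W(y)$, with $c$ absolute, such that
$$\|p-p*e_y\|_1\le\tfrac12.\tag{5}$$

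**Step 2: low frequencies.** We claim that
$$\|w*e_y\|_1\le CW(y).\tag{6}$$
The argument follows the method of Shea and Wainger [6] for convex kernels.

Let $\beta(z)=\int_0^1(1-t)e^{-zt}dt=(e^{-z}-1+z)/z^2$, so that
$$\sigma(\xi)=b+\frac{\Phi(\infty)}\xi+\int r^2\beta(r\xi)\,\phi(dr).$$
For $a\ge0$, the function $(1-t)_+e^{-at}$ is convex, and it is strictly decreasing on $[0,1]$. So $\beta$ maps the closed first quadrant into the closed fourth quadrant and has no zero there. Since $z\beta(z)\to1$ at infinity, we get $|\beta(z)|\ge c(1\wedge|z|^{-1})$ for $\Re z\ge0$. The explicit formula also gives $|\beta'(z)|\le C(1\wedge|z|^{-2})$.

Let $\Re\xi>0$ and $x=1/|\xi|$. All terms of $\sigma(\xi)$ lie in one quadrant, so
$$|\sigma(\xi)|\ge c\Big(b+\Phi(\infty)x+\int r(r\wedge x)\,\phi(dr)\Big)\ge cV(x).$$
Also
$$|\sigma'(\xi)|\le\Phi(\infty)x^2+C\int r(r\wedge x)^2\phi(dr)\le C\int_0^xt\Phi(t)\,dt.$$

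The transform of $w*e_y$ is $\mathcal F(\xi)=y(1+y\xi)^{-2}/\sigma(\xi)$. Concavity of $V$ gives $|1+y\xi|V(x)\ge V(x\vee y)$. With $\omega=\Im\xi$, it follows that
$$|\mathcal F'(\xi)|\le\frac{Cy^2}{(1+y^2\omega^2)V(y)}+Cy\int_0^{1/|\omega|}\frac{t\Phi(t)}{V(t\vee y)^2}\,dt .$$
By Fubini's theorem, (1) and (2), the right side has integral at most $CW(y)$ over $\omega\in\mathbb R$.

Hardy's inequality [7, Chapter 11] states the following. If a holomorphic function on $\Re\xi>0$ has $L^1$ norm at most $B$ on every vertical line, then it equals $\hat k$ for some $k$ with $\int_0^\infty|k(t)|\,dt/t\le B/2$. Apply this to $\mathcal F'$, for which $k(t)=-t\,(w*e_y)(t)$. This proves (6).

**Step 3.** Since $\hat w=(1-\hat e_y)/\kappa$ and $1/\kappa=\hat p/q+\hat p/\kappa$, we have
$$\hat w\,\big(1-\hat p(1-\hat e_y)\big)=q^{-1}\hat p(1-\hat e_y)+\hat p\,\mathcal F .$$
By (5) and (6), the right side is the transform of a function of $L^1$ norm at most $CW(y)$. By (5), the factor on the left can be inverted by a Neumann series of convolutions. This proves (4). ∎

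### 2.4 Proof of part (b)

Put
$$v=u*\chi_h,\qquad v_h=\mathcal P_hu,\qquad P=(v*v_h)',\qquad \Xi(s)=\int_0^s\frac{dt}{V(t\vee h)^2}.$$
For all $s>0$,
$$\|\Delta_sv\|_1+\|\Delta_sv_h\|_1\le\frac{Cs}{V(s\vee h)}.$$
For $s\ge h$ this follows from part (a) and (2). For $s<h$ it follows from part (a) with shift $h$, because $v'=\Delta_hu/h$ and $v_h$ is a step function.

We next use Marchaud's dyadic argument. We have
$$P*\chi_s-P*\chi_{2s}=\tfrac12\Delta_s(P*\chi_s)=\frac{\Delta_sv*\Delta_sv_h}{2s}.$$
The $L^1$ norm of this function is at most $C\int_{s/2}^sV(t\vee h)^{-2}dt$. Also $\|P-P*\chi_s\|_1\to0$ as $s\to0$, since $\Delta_sP=v'*\Delta_sv_h$. Summing over dyadic scales gives
$$\|P-P*\chi_s\|_1\le C\,\Xi(s),\qquad\text{and then}\qquad\|\Delta_sP\|_1\le C\,\Xi(s).$$
Write $P*H_r'=(P-P*\chi_r)*H_r'+r^{-1}\Delta_rP*H_r$. Lemma 3 yields
$$\|P*H_r'\|_1\le Chr\,\Xi(r).\tag{7}$$

By (P1), the transform of $\chi_h*(v_h-v)$ is $\hat v\,\hat v_h\,(\kappa(\xi)-\kappa(\xi_h))$. Moreover,
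$$\kappa(\xi)=\Phi(\infty)+b\xi+\int\phi(dr)\int_0^r(1-e^{-y\xi})\,dy.$$
Lemma 3 therefore gives
$$\chi_h*(v_h-v)=b\,(P-P*\chi_h)+\int P*H_r'\;\phi(dr).\tag{8}$$

The first term has norm at most $Cbh/V(h)^2\le CW(h)$. For the second, note that $\int_{(t,\infty)}r\,\phi(dr)\le2\Phi(t/2)$. So (1) gives
$$\int r\,\Xi(r)\,\phi(dr)\le\int_0^\infty\frac{2\Phi(t/2)}{V(t\vee h)^2}\,dt\le\frac8{V(h)} .$$
By (7), the integral in (8) converges in $L^1$ and has norm at most $CW(h)$.

Finally, part (a) bounds each of $\|v_h-\chi_h*v_h\|_1$, $\|v-\chi_h*v\|_1$ and $\|u-v\|_1$ by $CW(h)$. The triangle inequality finishes the proof. ∎

## 3. Local estimates for general $\psi$

From now on constants may depend on $\psi$ and $\ell$, and $h$ is small.

**Proposition 4.** *For every $\psi$ of unbounded variation and every fixed $X>0$:*

*(i) $\|\mathcal P_hu-u\|_{L^1(0,X)}+\|\Delta_hu\|_{L^1(0,X)}\le CW(h)$;*

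*(ii) $\|\mathcal P_hW-W\|_{L^1(0,X)}\le Ch$;*

*(iii) $|u_{n\pm1}-u_n|\le CW(h)$ and $|u_n-u(\ell)|\le CW(\sqrt h)^2$.*

*Proof.* **The case $\psi'(0+)\ge0$.** Part (i) is Theorem 2. For (ii), write
$$W(x\wedge2X)=u(2X)\,(x\wedge2X)-\int_0^{2X}(x\wedge r)\,du(r).$$
By Lemma 3 and (3), the Post–Widder error of this function is $O(h)$ in $L^1$. Property (P3) removes the truncation.

To prepare for (iii), let $\pi=b\delta_0+x\bar\phi(x)\,dx$, so that $\hat\pi=\kappa'$. Then $\pi([0,x])\le V(x)$ and $x^2\bar\phi(x)\le2V(x)$. Splitting the convolution at $x/2$ and using (2) and (3),
$$(u*\pi)(x)\le V(x)\frac{6W(x)}x+W(x)\frac{4V(x)}x\le20 .$$
The identity $(1/\kappa)''=\kappa^{-2}(-\kappa''+2\kappa'^2/\kappa)$ says that
$$x^2u=u*u*M,\qquad\text{where}\quad 0\le M=x^2\bar\phi+2\,\pi*\pi*u\le42V.$$
Apply one or two differences to the factors $u$ and use Theorem 2(a). Since $s\le CW(s)$ for small $s$, we may then divide by $x^2$. This gives, locally uniformly on $(0,\infty)$,
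$$|\Delta_su|\le CW(s),\qquad|\Delta_s^2u|\le CW(s)^2.\tag{9}$$

**General $\psi$.** Let $\theta\ge0$ be the largest zero of $\psi$. The exponent $\psi(\cdot+\theta)$ has unbounded variation and non-negative derivative at $0$. Let $\tilde W$ be its scale function and $\tilde u=\tilde W'$. Then
$$W=e^{\theta x}\tilde W,\qquad u=e^{\theta x}(\tilde u+\theta\tilde W).$$
The bound on $\Delta_hu$ in (i), the bounds (9), and $h\le CW(h)$ therefore carry over.

With $\varrho=(1-\theta h)^{-1}$, the definition of the coefficients gives
$$\mathcal P_h(e^{\theta\cdot}F)(x)=\varrho^{j+1}(\mathcal P_{\varrho h}F)(\varrho x),\qquad x\in I_j.$$
Here $\varrho^{j+1}=e^{\theta x}+O(h)$ for $x\le X$. Hence $\|\mathcal P_h(e^{\theta\cdot}F)-e^{\theta\cdot}F\|_{L^1(0,X)}$ is at most
$$C\Big(\|\mathcal P_{\varrho h}F-F\|_{L^1(0,2X)}+h\|F\|_{L^1(0,2X)}+h\int_0^{2X}x\,|dF|\Big).$$
Taking $F=\tilde u$ and $F=\tilde W$, and using (3), proves (i) and (ii).

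**Part (iii).** By (P3) we may replace $u$ by $F=\zeta u$, where $\zeta\in C_c^\infty(0,\infty)$ equals $1$ near $\ell$. By (9), for all $s>0$,
$$\|\Delta_sF\|_\infty\le C\tilde W(s),\qquad\|\Delta_s^2F\|_\infty\le C\tilde W(s)^2.$$
The first bound gives $|F_{j+1}-F_j|\le C\,\mathbb E\tilde W(h\Gamma_1)\le CW(h)$.

Let $s=\sqrt h$ and $F^s=F*\chi_s*\chi_s(-\cdot)$. The second bound gives
$$\|F-F^s\|_\infty+h\|(F^s)''\|_\infty\le CW(\sqrt h)^2.$$
The variable $h\Gamma_{n+1}$ has mean $\ell$ and variance $\ell h$. Taylor's formula for $F^s$ now yields $|F_n-F(\ell)|\le CW(\sqrt h)^2$. ∎

Integrating (i), and using (P2), gives
$$|W_j-W(y)|\le CW(h)\qquad(-1\le j\le n+1,\ |y-jh|\le3h).\tag{10}$$
Also $W_0\ge e^{-1}W(h)$. Hence $W(h)\asymp W_0=1/(hg_0)=1/(h\psi(1/h))$.

## 4. The discrete boundary value problem

### 4.1 The weights

For small $h$ we have $g_0>0$, and $hg_0\to\infty$. Since $\psi''$ is completely monotone, $g_j\ge0$ for $j\ge2$. Also $\sum_jg_j=\psi(0)=0$. So $s_1\le s_2\le\dots\le0$.

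By (P1), $ht_j=\Phi_j$ for $j\ge1$, and this tends to $\Phi(x)$ when $jh\to x>0$. Consequently
$$|t_{n-1}|+|t_n|\le\frac Ch,\qquad0\le g_{n+1}\le|s_n|\le\frac{t_{\lfloor n/2\rfloor}-t_n}{n/2}\le C.\tag{11}$$
Since $g_0\le t_n+n|s_1|$ and $t_n=o(g_0)$, we also have
$$\gamma-1=|s_1|/g_0\ge ch.\tag{12}$$
When L = N, the extra assumption gives $t_{n-2}\ge t_{n-1}\ge0$.

It follows that all off-diagonal entries of $G^\lambda$ are non-negative. The row sums are non-positive:

- For R = N they vanish, except for the last row when L = D, whose sum is $(1-D^l)g_1-D^lg_0$.
- For R = D, the sum of row $i\le n-2$ is at most $s_{i+1}$. The last two sums are at most $s_n$ if L ≠ N, and they equal $-\mu t_{n-1}$ and $-t_{n-1}$ if L = N.

Thus $e^{tG^\lambda}$ is a positive contraction in the maximum norm, and $e^{tG_h^\pm}$ are positive contractions.

### 4.2 An explicit solution

The functions satisfying the condition at $0$ are
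$$f_{a,k}=a\varphi+W*k,\qquad a\in\mathbb R,\ k\in L^\infty,$$
where $\varphi=W$ if R = D and $\varphi=1$ if R = N. Let $\Lambda(a,k)$ be $f_{a,k}(\ell)$, $\partial f_{a,k}(\ell)$ or $f_{a,k}'(\ell)$, according as L is D, N or N\*. Then $f_{a,k}\in D(\mathcal A)$ exactly when $\Lambda(a,k)=0$. In all cases $\Lambda(0,1)>0$.

Put $\delta_h=u_n-u(\ell)$ for N\*D and $\delta_h=0$ otherwise. Put $\varepsilon_h^0=\varepsilon_h-|\delta_h|$, which is $h$ or $W(h)$. We identify vectors with step functions on the cells.

**Lemma 5.** *For each $\lambda$ there is a linear functional $\Lambda_h$ with the following properties, uniformly in $\lambda$ and in $|a|+\|k\|_\infty\le1$.*

*(i) $\Lambda_h(a,k)=\Lambda(a,k)+a\delta_h+O(\varepsilon_h^0)$.*

*(ii) If $\Lambda_h(a,k)=0$, there is a step function $v$ with $G^\lambda v=\Pi k$ and $\|v-f_{a,k}\|_\infty\le C\varepsilon_h^0$.*

*Proof.* Let $\bar k_i$ be the mean of $k$ on $I_i$. For $0\le j\le n+1$ put
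$$p_j=h\sum_{i<j}W_{j-1-i}\bar k_i=(\mathcal P_hW*k)(jh).$$
If R = D, define
$$z_j=\tilde z_j=a(\mu W_j+\lambda W_{j-1})+p_j-h\bar k_0W_j/\gamma.$$
The vector multiplying $a$ is the one used in [1, Section 3.4]. If R = N, define
$$\tilde z_j=p_j-\lambda h\bar k_0W_{j-1},\qquad z_j=a+\tilde z_j\ \ (j\ge1),\qquad z_0=a-\lambda\bar k_0/g_0 .$$
In this case $\tilde z_0=0$, $\tilde z_1=\mu\bar k_0/g_0$ and $\lambda z_1+\mu z_0=a$.

The function $W*k$ is Lipschitz. So Proposition 4(ii) and (10) give
$$|z_j-f_{a,k}(y)|\le C\varepsilon_h^0\qquad(y\in[0,\ell],\ |y-jh|\le h).\tag{13}$$

**Rows $0$ to $n-2$.** Put
$$T_i=\sum_{j\le i+1}g_{i+1-j}\tilde z_j,\qquad S_i=\sum_{j\le i}s_{i-j}\tilde z_j,$$
so that $S_{i+1}-S_i=T_i$. By (P1), for $m\ge0$,
$$h\sum_jg_{m-j}W_j=1_{\{m=0\}},\qquad h\sum_js_{m-j}W_j=1.$$
Therefore
$$T_i=\bar k_i\quad(1\le i\le n),\qquad hS_n=a1_{\{\mathrm R=\mathrm D\}}+\int_0^\ell k+O(h)=\partial f_{a,k}(\ell)+O(h).\tag{14}$$

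For $1\le i\le n-2$ we have $(Gz)_i=T_i$. When R = N, this holds because the first two entries of row $i$ are $-\mu s_i$ and $g_i-\lambda s_i$. Substituting $hg_0W_0=1$ and $W_1=\gamma W_0$ gives $(Gz)_0=\bar k_0$. So $(Gz)_i=\bar k_i$ for all $i\le n-2$.

**The last two rows.** Write $\nabla z_j=z_j-z_{j-1}$, and define $\rho$ by the following table.

| | R = D | R = N |
|---|---|---|
| L = D or N\* | $g_{n+1}z_0$ | $s_n\tilde z_1$ |
| L = N | $s_nz_0$ | $t_{n-1}\tilde z_1$ |

By (11), $|\rho|\le C$. Comparing coefficients gives the following identities.

- If L is D or N\*, the square bracket in row $n$ equals $T_n-g_0z_{n+1}-g_1z_n-\rho$.
- Row $n-1$ equals $T_{n-1}$ if L = D, and $T_{n-1}-\mu g_0\nabla z_n$ if L = N\*.
- If L = N, row $n-1$ equals $\lambda T_{n-1}-\mu S_{n-1}-\lambda\rho$, and row $n$ equals $\rho-S_n$. For NN, first subtract the constant $a$ from $z$, then use $\mu(z_0-a)=-\lambda\tilde z_1$.

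We take $v=(z_0,\dots,z_{n-1},z_n+\eta)$. The correction $\eta$ adds $N^lg_0\eta$ to row $n-1$ and $l_1\eta$ to row $n$, and it affects no other row.

**Case L = D.** Take $\eta=0$. Row $n-1$ is already correct, and
$$(Gz)_n=D^l(\bar k_n-\rho)-\frac{\gamma g_0}{\lambda\gamma+\mu}(\mu z_n+\lambda z_{n+1}).$$
This equals $\bar k_n$ exactly when
$$\Lambda_h:=\mu z_n+\lambda z_{n+1}+\frac{\mu\bar k_n/\gamma+\lambda\rho}{g_0}$$
vanishes. Both claims follow from (13) and $1/g_0=O(h)$.

**Case L = N.** The choice $\eta=(\rho-S_n-\bar k_n)/g_0$ makes row $n$ correct. Then
$$(Gv)_{n-1}-\bar k_{n-1}=-\mu S_n-\lambda\rho+\lambda g_0\eta=-(S_n+\lambda\bar k_n).$$
Put $\Lambda_h=h(S_n+\lambda\bar k_n)$. Claim (i) follows from (14). If $\Lambda_h=0$, then $S_n=O(1)$, so $\eta=O(h)$. With (13), this gives (ii).

**Case L = N\*.** The choice $\eta=-(\nabla z_{n+1}+\rho/g_0)/(\gamma-1)$ makes row $n$ correct. Row $n-1$ is correct exactly when $\lambda\eta=\mu\nabla z_n$, that is, when
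$$\Lambda_h:=\frac{\lambda(\nabla z_{n+1}+\rho/g_0)+\mu(\gamma-1)\nabla z_n}{h\,(\lambda+\mu(\gamma-1))}$$
vanishes.

By (P2), $\nabla p_j/h=(\mathcal P_hu*k)(jh)$ and $\nabla W_j/h=u_j$. Also $\rho/(hg_0)=O(W(h))$. By Proposition 4(i) and (iii), each of the two numbers
$$\frac{\nabla z_{n+1}+\rho/g_0}h\qquad\text{and}\qquad\frac{\nabla z_n}h$$
equals $\Lambda(a,k)+a\delta_h+O(W(h))$. Since $\Lambda_h$ is a convex combination of them, (i) follows. If $\Lambda_h=0$, both numbers are $O(W(h))$. Then (12) gives $\eta=O(W(h))$, and (ii) follows. ∎

## 5. Proof of Theorem 1

### 5.1 Resolvent estimate and generation

Let $f=f_{a,k}\in D(\mathcal A)$. Then $|a|\le C(\|f\|_\infty+\|k\|_\infty)$. Put $\tau=\Lambda_h(a,k)/\Lambda_h(0,1)$ and apply Lemma 5 to $(a,k-\tau)$. We obtain a step function $v$ with
$$G^\lambda v=\Pi k-\tau,\qquad|\tau|+\|v-f\|_\infty\le C\varepsilon_h(\|f\|_\infty+\|k\|_\infty).\tag{15}$$

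For $q>0$, put $w=qf-k$ and $R_q^\lambda=(q-G^\lambda)^{-1}\Pi$. Since $(q-G^\lambda)v=\Pi w+q\Pi(v-f)+\tau$,
$$\|R_q^\lambda w-f\|_\infty\le C_q\varepsilon_h(\|f\|_\infty+\|w\|_\infty).\tag{16}$$
Letting $h\to0$ shows that $q\|f\|_\infty\le\|w\|_\infty$, and that $w\ge0$ implies $f\ge0$.

Next we show that $q-\mathcal A$ is onto. Given $w\in L^\infty$ and $a\in\mathbb R$, the Volterra equation $f=a\varphi+W*(qf-w)$ has a unique continuous solution. The boundary functional at $\ell$ is affine in $a$. Its slope is non-zero because $q-\mathcal A$ is injective, so it vanishes for one value of $a$.

Thus $R_q=(q-\mathcal A)^{-1}$ exists and is positive, with $\|qR_q\|\le1$. By (16),
$$\sup_\lambda\|R_q^\lambda-R_q\|\le C_q\varepsilon_h.\tag{17}$$

**The backward generator.** Clearly $D(\mathcal A)\subset C_0(\Omega)$. To prove density, consider the $C^2$ functions in $C_0(\Omega)$ that are constant near $0$. They are dense, and they have the form $f_{a,k}$.

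If L is D or N\*, those that are also constant near $\ell$ are dense and lie in $D(\mathcal A)$.

If L = N, the functional $f\mapsto\partial f(\ell)$ is unbounded on this class in the supremum norm. Indeed, if $f$ increases from $0$ to $1$ on $[\ell-\delta,\ell]$ with $f'(\ell)\ge1/\delta$, then $\partial f(\ell)\ge b/\delta+\Phi(\delta)\to\infty$. So the kernel of the functional is dense.

Hence $qR_qf\to f$ for $f\in C_0(\Omega)$, and the Hille–Yosida theorem applies to $A^-$.

**The forward generator.** The operator $R_q^\lambda$ is the adjoint of $R_q^{\lambda,+}=(q-(G^\lambda)^T)^{-1}\Pi$ on $L^1$. By (17), the latter operators converge in norm, at the same rate, to an operator $R_q^+$ whose adjoint is $R_q$.

The family $R_q^+$ is a positive pseudo-resolvent with $\|qR_q^+\|\le1$. Its range is dense because $R_q$ is injective. Hence $qR_q^+\to1$ strongly, and $R_q^+$ is the resolvent of a generator $A^+$ with $(A^+)^*=\mathcal A$.

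Under (H0), $A^-$ is the backward generator of [1, Table 2]. The forward generator of [1] is the part of $(A^-)^*$ in $L^1$ [1, Proposition 2.18], so it extends $A^+$. Both are generators, so they coincide. This proves (a).

### 5.2 The upper bound in (b)

The ranges of $R_1^\lambda$ and $R_1^{\lambda,+}$ consist of step functions. So (17) gives
$$\|(1-\Pi)R^\pm\|\le C\varepsilon_h.\tag{18}$$
Put $B_h^\pm=(1-G_h^\pm)^{-1}\Pi$. Then $(B_h^-w)((i+\mu)h)=(R_1^\lambda w)_i$, and
$$\|B_h^+w-\Pi R^+w\|_1=\int_0^1\|R_1^{\lambda,+}w-\Pi R^+w\|_1\,d\lambda .$$
Now (17) and (18) give $\mathcal E_h\le C\varepsilon_h$.

### 5.3 Part (c)

We use a standard Duhamel argument (compare [8]) and drop the signs. For $f\in D(A^2)$, let $y(t)=B_h(1-A)e^{tA}f$. Since $G_hB_h=B_h-\Pi$,
$$y'(t)-G_hy(t)=(\Pi R-B_h)(1-A)^2e^{tA}f .$$
By (18) and the upper bound in (b), the right side has norm at most $C\varepsilon_h\|(1-A)^2f\|$. The same bound holds for $y(t)-e^{tA}f$. Variation of constants gives the case $m=2$.

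For $m=1$, apply this to $(1-\sqrt{\varepsilon_h}A)^{-1}f$, which differs from $f$ by at most $\sqrt{\varepsilon_h}\|Af\|$. Convergence for all $f$ follows from density and contractivity.

### 5.4 The lower bound in (b)

Since $B_h^+(1-\Pi)=0$, duality gives
$$\|(1-\Pi)R^-\|=\|R^+(1-\Pi)\|\le2\mathcal E_h.$$
So a fixed $f\in D(\mathcal A)$ has oscillation $O(\mathcal E_h)$ on every cell. Any non-constant $f$ gives $\mathcal E_h\ge ch$.

If R = D, choose a constant $k$ such that $f=W+W*k\in D(\mathcal A)$. Then $f(h)-f(0)\sim W(h)$, so $\mathcal E_h\ge cW(h)$. This settles DN, NN, DD and ND.

**The case N\*D.** Keep this $f$ and put $F=W*1$. By Lemma 5, the objects in (15) satisfy
$$|\tau|\ge c|\delta_h|-CW(h),\qquad v=f-\tau F+O(W(h)).$$
Hence $(1-G^\lambda)v=\Pi(f-k)-\tau\Pi(F-1)+O(W(h))$. It follows that
$$R_1^\lambda(f-k)-f=\tau\big(R_1^\lambda(F-1)-F\big)+O(W(h)).$$
Uniformly in $\lambda$, the bracket converges uniformly to the continuous function $R^-(F-1)-F$. This function is non-zero, because $F'(\ell)=W(\ell)>0$ means that $F\notin D(\mathcal A)$. Thus $\mathcal E_h\ge c|\delta_h|-CW(h)$. Together with $\mathcal E_h\ge cW(h)$, this gives the claim.

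**The case N\*N.** Let $w=1_{I_n}$ and $f=R^-w$, so that $f'=u*(f-w)$. The condition $f'(\ell)=0$ gives
$$W(h)=(u*f)(\ell)\le W(\ell)\|f\|_\infty.$$
Consequently $\|f'\|_\infty\le2W(\ell)\|f\|_\infty$.

At $\lambda=0$, the last column of $G^\lambda$ vanishes off the diagonal. So $(R_1^\lambda w)_i\to0$ as $\lambda\to0$, for each $i<n$. Therefore
$$\mathcal E_h\ge\max_{1\le j\le n}|f(jh)|\ge(1-Ch)\|f\|_\infty\ge cW(h).$$
This completes the proof of Theorem 1. ∎

## 6. Two complements on sharpness

**The order $W(h)$ in Theorem 1(c) is attained by fixed data.** Consider DD or ND, and suppose that $W$ is regularly varying at $0$ with index less than $1$.

For $f\in C_0(\Omega)$, write $R^-f=aW+W*k$. The functional $f\mapsto a$ is continuous. It is non-zero, because $\Lambda(1,k)=0$ has a solution $k\in C_c(0,\ell)$. So we can choose $f\in D((A^-)^2)$ with $a\ne0$.

Let $v=(1-G_h^-)^{-1}f$. Row $0$ of the scheme gives $|v(\mu h)|\le\mu|v((1+\mu)h)|+O(1/g_0)$. For $\mu$ in a fixed interval of small positive numbers, it follows that
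$$2\|v-R^-f\|_\infty\ge|a|\big(W(\mu h)-\mu W(2h)\big)-o(W(h))\ge cW(h).$$
Write the resolvents as Laplace transforms of the semigroups, and bound the tail $t>T$ by Theorem 1(c). For some fixed $T$ and all small $h$, this gives
$$\sup_{t\le T}\|e^{tG_h^-}f-e^{tA^-}f\|_\infty\ge cW(h).$$

**The extra term for N\*D can have size $W(\sqrt h)^2$.** Let $\psi$ satisfy (H0), with $\bar\phi(\ell)>0$. Put $\tilde\Phi=\Phi$ on $(0,\ell]$ and $\tilde\Phi(x)=\Phi((x+\ell)/2)$ for $x>\ell$. This defines another exponent satisfying (H0). Let $\tilde u$ be the derivative of its scale function. Then
$$u-\tilde u=u*\tilde u*(\tilde\Phi-\Phi)'.$$
The right side vanishes on $(0,\ell]$, and it is at least $cW(s/2)^2$ at $\ell+s$ for small $s>0$. By (P3) and the central limit theorem, $u_n-\tilde u_n\ge cW(\sqrt h)^2$.

So for each small $h$, one of the two schemes has $\mathcal E_h\ge cW(\sqrt h)^2$. This is of larger order than $W(h)$ when, for example, $W(x)\asymp\sqrt x\,\log(1/x)$ near $0$.
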